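\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Kh}{\operatorname{Kh}}
\newcommand{\BN}{\operatorname{BN}}
\newcommand{\slk}{\operatorname{sl}}
\newcommand{\tb}{\operatorname{tb}}
\newcommand{\maxtb}{\overline{\tb}}
\newcommand{\s}{\mathfrak{s}}

\begin{document}

\title{Transverse Khovanov invariants and the underlying link diagram}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
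It is a long-standing question whether Plamenevskaya's invariant can distinguish transverse links with the same smooth type and self-linking number. We prove that it cannot if the links have fronts whose underlying diagrams are related by Reidemeister moves of types I and II. More generally, it is enough that the diagrams simplify to a common one, with braid-like moves of type III allowed. The moves need not respect the contact structure, and the result also holds for the refinement of the invariant in integral Bar-Natan homology. The proof attaches a distinguished Bar-Natan class to every link diagram. The question for arbitrary pairs of transverse links is not settled here.
\end{abstract}

\maketitle

\section{Introduction}

Our subject is the following question, which goes back to Plamenevskaya's construction \cite{Pla} of an invariant $\psi(T)\in\Kh^{0,\slk(T)}(T)$ of transverse links in the standard contact $\R^3$.

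\begin{question}\label{q:main}
Let $T$ and $T'$ be smoothly isotopic transverse links with $\slk(T)=\slk(T')$. Must some smooth isotopy induce an isomorphism $\Kh(T)\to\Kh(T')$ taking $\psi(T)$ to $\pm\psi(T')$?
\end{question}

\noindent Here $\Kh$ is integral Khovanov homology and $\slk$ is the self-linking number. A negative answer would make $\psi$ an \emph{effective} invariant. The same question can be asked about the class $\beta(T)$ in Bar-Natan homology $\BN(T)$, a module over $\Z[h]$. This class reduces to $\psi(T)$ when $h=0$. It was introduced in filtered form by Lipshitz, Ng and Sarkar \cite{LNS}, and in graded form by Collari \cite{Col}. We answer Question \ref{q:main} affirmatively, for both invariants, under a hypothesis on smooth link diagrams alone. We do not answer it in general.

The closest earlier result is due to Lipshitz, Ng and Sarkar \cite{LNS}. They showed that these invariants are unchanged by negative flypes of braids and by SZ moves on Legendrian fronts, two standard ways of producing candidate pairs. In contrast, the transverse invariant in knot Floer homology does distinguish pairs related by such moves \cite{NOT,KN}. An SZ move changes the placement of the cusps in one small twist region, so it can be analyzed locally. The difficulty in going further is that two fronts may distribute their cusps differently throughout the link, leaving no small region in which to compute.

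\begin{definition}
The \emph{underlying diagram} of a front is obtained by rounding off the cusps and letting the strand of smaller slope pass over at each crossing. An oriented diagram $D$ \emph{presents} a transverse link $T$ if it is either a closed braid diagram of $T$, or the underlying diagram of a front of a Legendrian link whose positive transverse push-off is $T$.
\end{definition}

Diagrams lie in the plane and are considered up to planar isotopy. Thus the underlying diagram forgets the positions and the number of the cusps, and one diagram presents many transverse links.

\begin{definition}\label{def:simplify}
We say that $D$ \emph{simplifies} to $D_0$ if $D_0$ is obtained from $D$ by a sequence of the following moves:
\begin{enumerate}
\item Reidemeister I and II moves that delete crossings;
\item braid-like Reidemeister III moves, that is, those in which the three sides of the triangle are not cyclically oriented;
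\item replacing a circle that has no crossings by any other such circle.
\end{enumerate}
\end{definition}

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $T$ and $T'$ be transverse links presented by diagrams $D$ and $D'$, and write $\slk(T)-\slk(T')=2m$ with $m\ge0$. Suppose that either
\begin{enumerate}
\item[(a)] $D$ and $D'$ are related by Reidemeister moves of types I and II, which may create or delete crossings in any order; or, more generally,
\item[(b)] $D$ and $D'$ simplify to a common diagram.
\end{enumerate}
Then some isomorphism $\BN(T)\to\BN(T')$ induced by Reidemeister moves takes $h^m\beta(T)$ to $\pm\beta(T')$. In particular, if $m=0$ then $\psi(T)$ corresponds to $\pm\psi(T')$, and if $m>0$ then $\psi(T')=0$.
\end{theorem}

The two sides of an SZ move have the same underlying diagram, so that move falls under the special case $D=D'$. Theorem \ref{thm:main} shows that if a pair gives a negative answer to Question \ref{q:main}, then no matter which fronts or braids we choose for it, passing from one diagram to the other requires a Reidemeister III move.

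We deduce Theorem \ref{thm:main} from a statement in which the transverse link plays almost no part.

\begin{theorem}\label{thm:diagram}
To every oriented link diagram $D$ one can assign an integer $\ell(D)$ and a class $\beta(D)\in\BN^{0,\ell(D)}(D)$, defined up to sign, with the following properties.
\begin{enumerate}
\item If $D$ simplifies to $D_0$, then $\ell(D_0)=\ell(D)+2m$ for some $m\ge0$, and an isomorphism induced by Reidemeister moves takes $\beta(D)$ to $\pm h^m\beta(D_0)$.
\item If $D$ presents $T$, then $\ell(D)=\slk(T)+2m$ for some $m\ge0$, and an isomorphism induced by Reidemeister moves takes $\beta(T)$ to $\pm h^m\beta(D)$.
\end{enumerate}
\end{theorem}

The number $\ell(D)$ is the optimum of a small linear program. As a result, we obtain a criterion for the vanishing of $\psi$ that can be read from a front (Corollary \ref{cor:vanish}).

We now describe the proof. Both a front and a closed braid determine a real-valued lift of the tangent direction of the diagram, with some jumps of $\pm2\pi$. They also single out a set of \emph{free} negative crossings, and the transverse class comes from the diagram in which any of these are smoothed. Given two such lifts, we smooth the crossings that are free for both and take the \emph{average} of the lifts. The average describes a Legendrian link with large Thurston--Bennequin number. Ng's bound \cite{Ng} then forces the Bar-Natan homology of the smoothed diagram to have no $h$-torsion in the relevant bigrading, so the two classes agree there.

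\begin{remark}
Several of the ingredients have precedents. The vanishing of Khovanov homology in degree $-1$ is used to constrain transverse invariants in \cite{LNS,Col}. Regarding a plane curve with cusps as a Legendrian curve in the space of contact elements is classical \cite{Arn}. Recording a drawing by the turning of its edges, and optimizing by network flows, is Tamassia's approach to bend minimization \cite{Tam}. Proposition \ref{prop:average} is in the spirit of Tanaka's construction of Legendrian representatives of positive links \cite{Tan}.
\end{remark}

\section{Background on Bar-Natan homology}

All diagrams are oriented. We write $w(D)$ for the writhe of $D$ and $r(D)$ for its number of Seifert circles.

\subsection{Lee classes}

The Bar-Natan complex $C(D)$ is the cube of resolutions for the Frobenius algebra $\Z[h][X]/(X^2-hX)$, with
\[
1\mapsto 1\otimes X+X\otimes1-h\,1\otimes1,\qquad X\mapsto X\otimes X
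\]
as comultiplication \cite{BN,Kho}. It has a homological grading $i$ and a quantum grading $j$, and multiplication by $h$ has bidegree $(0,-2)$. Its homology is $\BN(D)$, and the homology of $C(D)/h$ is $\Kh(D)$. Thus there are exact sequences
\begin{equation}\label{eq:les}
\Kh^{-1,j-2}(D)\to\BN^{0,j}(D)\xrightarrow{\ h\ }\BN^{0,j-2}(D)\to\Kh^{0,j-2}(D).
\end{equation}
Link cobordisms in $\R^3\times[0,1]$ induce maps on $\BN$, and up to sign these depend only on the isotopy class of the cobordism rel boundary \cite{BN}. We use the letter $\rho$ for isomorphisms induced by sequences of Reidemeister moves.

Label a Seifert circle of $D$ by $X$ if the region on its left is white in the checkerboard coloring of the oriented resolution, with the unbounded region white. Label it by $X-h$ otherwise. This defines Lee's cycle $\s(D)$, in bigrading $(0,w(D)-r(D))$. If $B$ is a closed braid diagram of $T$, then $\slk(T)=w(B)-r(B)$ and, by definition, $\beta(T)=[\s(B)]$. Up to sign, this class is preserved by conjugation and positive stabilization, so it is a transverse invariant \cite{LNS,Col}. Its image in $\Kh(B)$ is $\psi(T)$.

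\begin{definition}
A \emph{Lee class} of $D$ is an element of some $\BN^{0,j}(D)$ whose image in $h^{-1}\BN(D)$ is $\pm h^k[\s(D)]$ for some $k\in\Z$.
\end{definition}

The isomorphisms $\rho$ take Lee classes to Lee classes. This is due to Rasmussen \cite{Ras} for Lee's theory, and is proved with the present coefficients by Sano \cite{San}.

\subsection{Smoothing negative crossings}

Let $F$ be a set of negative crossings of $D$, and let $D_F$ be the diagram obtained by giving them their oriented smoothings. At a negative crossing this is the $1$-resolution, so $C(D_F)$ is a subcomplex of $C(D)$ after a shift. The inclusion induces a map
\[
\iota_F\colon\BN(D_F)\to\BN(D)
\]
of bidegree $(0,-|F|)$. The two diagrams have the same Seifert circles, so the inclusion takes $\s(D_F)$ to $\pm\s(D)$. In particular, $\iota_F$ takes Lee classes to Lee classes. For $G\subset F$ we have $\iota_F=\pm\iota_G\circ\iota_{F\smallsetminus G}$.

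\begin{lemma}\label{lem:commute}
Suppose that $D$ and $D'$ are related by an isotopy of links that is stationary, up to planar isotopy, in a small ball around each crossing in $F$. Let $\rho\colon\BN(D)\to\BN(D')$ and $\rho_F\colon\BN(D_F)\to\BN(D'_F)$ be the induced maps. Then $\rho\circ\iota_F=\pm\iota_F\circ\rho_F$.
\end{lemma}

\begin{proof}
A negative crossing is recovered from its smoothing by putting a negative kink in one arc and joining the kink to the other arc by a saddle. The map for the kink adds a small circle labeled $1$ to the oriented resolution, and the saddle merges this circle away. Hence $\iota_F$ is, up to sign, the map induced by a cobordism that is a product outside the balls. Performing this cobordism before or after the isotopy gives isotopic surfaces.
\end{proof}

\subsection{Ng's bound}

Let $\maxtb(D)$ be the maximal Thurston--Bennequin number of a Legendrian representative of the oriented link with diagram $D$. Ng \cite{Ng} proved that, with integer coefficients,
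\begin{equation}\label{eq:ng}
\Kh^{i,j}(D)=0\quad\text{whenever}\quad j-i<\maxtb(D).
\end{equation}

\begin{lemma}\label{lem:unique}
If $j\le\maxtb(D)$ and $j\equiv w(D)-r(D)\pmod2$, then $\BN^{0,j}(D)$ contains a Lee class, and it is unique up to sign.
\end{lemma}

\begin{proof}
By \eqref{eq:ng}, the outer terms of \eqref{eq:les} vanish for every $j\le\maxtb(D)$. So multiplication by $h$ is an isomorphism $\BN^{0,j}(D)\to\BN^{0,j-2}(D)$ for all such $j$. It follows that $\BN^{0,j}(D)$ maps isomorphically onto the part of $h^{-1}\BN(D)$ in bigrading $(0,j)$. By the parity assumption, exactly one of the elements $h^k[\s(D)]$ lies in this bigrading.
\end{proof}

\section{The class of a diagram}

\subsection{Angle functions}

We regard $D$ as a smooth generic immersion of a closed oriented $1$-manifold $S$ in the plane. Each crossing $c$ has two preimages in $S$, the overpass $c^+$ and the underpass $c^-$.

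\begin{definition}
An \emph{angle function} on $D$ is a function $\varphi\colon S\to\R$ with the following properties.
\begin{enumerate}
\item The unit tangent vector of $D$ is $(\cos\varphi,\sin\varphi)$.
\item The function $\varphi$ is continuous except at finitely many points, away from the crossings, where it jumps by $\pm2\pi$.
\item At every crossing $c$, the number $\Delta_c(\varphi)=\varphi(c^+)-\varphi(c^-)$ is less than $\pi$.
\end{enumerate}
A crossing is \emph{free} if $\Delta_c(\varphi)>0$, and $F(\varphi)$ denotes the set of free crossings. If $\varphi$ has $J(\varphi)$ jumps, its \emph{level} is
\[
\ell(\varphi)=w(D)-J(\varphi).
\]
\end{definition}

We record some elementary facts. Angle functions exist, since we may choose the values at the points $c^\pm$ first and then insert jumps. A crossing is positive exactly when $\sin\Delta_c<0$, so every free crossing is negative. The jumps sum to $-2\pi$ times the rotation number of $D$, and this rotation number is a sum of $r(D)$ terms $\pm1$. Therefore
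\begin{equation}\label{eq:parity}
\ell(\varphi)\equiv w(D)-r(D)\pmod 2.
\end{equation}

An orientation-preserving diffeomorphism of the plane acts on tangent directions. This action lifts to real-valued angles, where it is increasing and commutes with adding $\pi$. So angle functions can be carried along planar isotopies, without changing their levels or free crossings.

At a free crossing the two values of $\varphi$ differ by less than $\pi$. We can draw the oriented smoothing so that its tangent directions stay between these two values. Hence, for any $G\subset F(\varphi)$, the function $\varphi$ induces an angle function $\varphi_G$ on $D_G$ with the same jumps, and
\begin{equation}\label{eq:smooth}
\ell(\varphi_G)=\ell(\varphi)+|G|,\qquad F(\varphi_G)=F(\varphi)\smallsetminus G.
\end{equation}

\begin{example}\label{ex:braid}
Draw a closed $n$-braid so that all crossings lie in a box in which the strands point within $\pi/4$ of east. Take $|\varphi|<\pi/4$ in the box, with one jump on each closing arc. The level of $\varphi$ is $w-n$, the self-linking number, and the free crossings are all the negative crossings.
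\end{example}

\subsection{Averaging}

The following proposition is the geometric core of the paper.

\begin{proposition}\label{prop:average}
Let $\varphi$ and $\varphi'$ be angle functions on $D$ with no common free crossing. Then
\[
\maxtb(D)\ge\tfrac12\bigl(\ell(\varphi)+\ell(\varphi')\bigr).
\]
\end{proposition}

\begin{proof}
Slide the jumps slightly so that $\varphi$ and $\varphi'$ jump at different points, and set
\[
\theta=\tfrac12(\varphi+\varphi').
\]
Since $\varphi-\varphi'$ takes values in $2\pi\Z$, the function $\theta$ gives the direction of the tangent \emph{line} of $D$. It jumps by $\pm\pi$ at $J(\varphi)+J(\varphi')$ points.

We claim that
\begin{equation}\label{eq:order}
\theta(c^+)<\theta(c^-)\quad\text{for every crossing }c.
\end{equation}
Write $\Delta=\Delta_c(\varphi)$ and $\Delta'=\Delta_c(\varphi')$. These numbers are nonzero and congruent modulo $2\pi$, and we must show that $\Delta+\Delta'<0$. This is clear if both are negative. Otherwise we may assume that $0<\Delta<\pi$. Then $c$ is not free for $\varphi'$, so $\Delta'\le\Delta-2\pi$, and $\Delta+\Delta'\le2\Delta-2\pi<0$.

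Next we remove the jumps. Near a jump of $+\pi$, replace a short arc of $D$ by a small thorn, which bends left into a semicubical cusp and then bends left again to rejoin $D$. Along the thorn, the tangent line turns through $\pi$ more than it did along the original arc. Near a jump of $-\pi$, use the mirror image. We obtain a curve $(x,y)\colon S\to\R^2$ with the same crossings as $D$ and with $J(\varphi)+J(\varphi')$ cusps. The direction of its tangent line is given by a smooth function $\theta\colon S\to\R$ that still satisfies \eqref{eq:order}.

The curve $\Lambda=(x,y,\theta)$ is therefore an embedded Legendrian link in $\R^3$ for the contact form
\[
\alpha=\cos\theta\,dy-\sin\theta\,dx.
\]
This is the standard contact structure. Indeed, in the global coordinates $\theta$, $P=x\cos\theta+y\sin\theta$ and $Z=y\cos\theta-x\sin\theta$, we have $\alpha=dZ+P\,d\theta$. Moreover $\alpha\wedge d\alpha=-dx\wedge dy\wedge d\theta$, so the height above the $(x,y)$-plane is $-\theta$. By \eqref{eq:order}, the link $\Lambda$ has diagram $D$.

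To compute $\tb(\Lambda)$, push $\Lambda$ off along the vector field $(-\sin\theta,\cos\theta,0)$, on which $\alpha$ takes the value $1$. The projection of the push-off is a parallel copy of the projection of $\Lambda$. Each crossing of $D$ contributes its sign to the linking number of the two links. Each cusp contributes $-\frac12$. To see this, note that rotating the plane through any angle, and adding that angle to $\theta$, preserves $\alpha$ and the vector field. So we may assume that $\theta$ is near $0$, where $\alpha=\cos\theta\,(dy-\tan\theta\,dx)$ and the cusp is that of an ordinary front. Hence
\[
\tb(\Lambda)=w(D)-\tfrac12\bigl(J(\varphi)+J(\varphi')\bigr)=\tfrac12\bigl(\ell(\varphi)+\ell(\varphi')\bigr).\qedhere
\]
\end{proof}

\subsection{The class of an angle function}

Let $\varphi$ be an angle function on $D$, and let $F=F(\varphi)$. The function $\varphi_F$ has no free crossings. Applying Proposition \ref{prop:average} to two copies of it gives
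\begin{equation}\label{eq:full}
\maxtb(D_F)\ge\ell(\varphi)+|F|.
\end{equation}
By Lemma \ref{lem:unique} and \eqref{eq:parity}, the diagram $D_F$ has a Lee class $\zeta$ in quantum grading $\ell(\varphi)+|F|$, unique up to sign. We define
\[
\beta(\varphi)=\iota_F(\zeta)\in\BN^{0,\ell(\varphi)}(D).
\]
This is a Lee class, defined up to sign. It follows from the definition and \eqref{eq:smooth} that
\begin{equation}\label{eq:factor}
\beta(\varphi)=\pm\iota_G\bigl(\beta(\varphi_G)\bigr)\qquad\text{for every }G\subset F(\varphi).
\end{equation}

\begin{proposition}\label{prop:compare}
Let $\varphi$ and $\varphi'$ be angle functions on $D$ with $\ell(\varphi)=\ell(\varphi')+2m$ and $m\ge0$. Then $\beta(\varphi')=\pm h^m\beta(\varphi)$.
\end{proposition}

\begin{proof}
Let $G=F(\varphi)\cap F(\varphi')$. The angle functions $\varphi_G$ and $\varphi'_G$ on $D_G$ have no common free crossing, so Proposition \ref{prop:average} gives
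\[
\maxtb(D_G)\ge\ell(\varphi')+|G|+m\ge\ell(\varphi')+|G|.
\]
Both $\beta(\varphi'_G)$ and $h^m\beta(\varphi_G)$ are Lee classes of $D_G$ in quantum grading $\ell(\varphi')+|G|$. By Lemma \ref{lem:unique}, they agree up to sign. Now apply $\iota_G$ and use \eqref{eq:factor}.
\end{proof}

\begin{definition}\label{def:class}
Let $\ell(D)$ be the maximal level of an angle function on $D$, which exists because levels are at most $w(D)$. Let $\beta(D)=\beta(\varphi)$ for any angle function $\varphi$ of level $\ell(D)$.
\end{definition}

By Proposition \ref{prop:compare}, the class $\beta(D)$ is well defined up to sign, and every angle function $\varphi$ on $D$ satisfies
\begin{equation}\label{eq:power}
\beta(\varphi)=\pm h^{(\ell(D)-\ell(\varphi))/2}\,\beta(D).
\end{equation}

\section{Reidemeister moves}

In this section we prove part (1) of Theorem \ref{thm:diagram}, and we show that hypothesis (a) of Theorem \ref{thm:main} implies hypothesis (b). The following lemma handles the algebra for all of the moves.

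\begin{lemma}\label{lem:transport}
Let $\varphi$ and $\varphi_0$ be angle functions on diagrams $D$ and $D_0$, with $\ell(\varphi_0)=\ell(\varphi)+2m$ and $m\ge0$. Suppose that an isotopy from $D$ to $D_0$ is stationary near each free crossing of $\varphi_0$, and that each of these crossings is also free for $\varphi$. Then $\rho(\beta(\varphi))=\pm h^m\beta(\varphi_0)$.
\end{lemma}

\begin{proof}
Let $G=F(\varphi_0)$. By \eqref{eq:factor} and Lemma \ref{lem:commute},
\[
\rho(\beta(\varphi))=\pm\iota_G\,\rho_G\bigl(\beta(\varphi_G)\bigr).
\]
Here $\rho_G(\beta(\varphi_G))$ is a Lee class of $(D_0)_G$ in quantum grading $\ell(\varphi)+|G|$. By \eqref{eq:full} for $\varphi_0$ and Lemma \ref{lem:unique}, it is $\pm h^m$ times the Lee class used to define $\beta(\varphi_0)$.
\end{proof}

Note that $\ell(\varphi)$ and $\ell(\varphi_0)$ always have the same parity, since $w-r$ is congruent to the number of components of the link.

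\subsection{Deleting crossings}

\begin{proposition}\label{prop:delete}
Let $D_0$ be obtained from $D$ by a move of type (1) or (3) in Definition \ref{def:simplify}. For each angle function $\varphi$ on $D$, there is an angle function $\varphi_0$ on $D_0$ that agrees with $\varphi$ at all remaining crossings and has $\ell(\varphi_0)\ge\ell(\varphi)$. In particular, Lemma \ref{lem:transport} applies.
\end{proposition}

\begin{proof}
A Reidemeister II move preserves the writhe and the total turning of each of the two strands. So we may keep $\varphi$ outside the move and keep the same jumps on each strand. A circle without crossings carries at least one jump, and after it is replaced, one jump suffices.

Now consider the deletion of a kink. Reflecting the plane and switching all crossings, while replacing $\varphi$ by $-\varphi$, preserves the signs of crossings and the numbers $\Delta_c$. So we may assume that the loop runs counterclockwise. Between its first and second visits to the crossing, the tangent vector turns through an angle $t\in(\pi,2\pi)$. If the jumps on the loop sum to $2\pi n$, then $\varphi$ increases by $t+2\pi n$ between the two visits. Deleting the kink reduces the total turning by $2\pi$, so we can replace the jumps on the loop, of which there are at least $|n|$, by $|n+1|$ jumps.

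If the crossing is negative, then $w$ increases by $1$ and $J$ increases by at most $1$. If it is positive, then the second visit is the overpass, because $\sin t<0$. Thus $t+2\pi n<\pi$, which forces $n\le-1$. In this case $w$ decreases by $1$ and $J$ decreases by at least $1$. Either way, the level does not drop.
\end{proof}

\subsection{Braid-like moves of type III}

\begin{proposition}\label{prop:r3}
If $D$ and $D_0$ differ by a braid-like Reidemeister III move, then $\ell(D)=\ell(D_0)$, and some isomorphism $\rho$ takes $\beta(D)$ to $\pm\beta(D_0)$.
\end{proposition}

\begin{proof}
After a planar isotopy, the move takes place in a box containing a $3$-braid whose strands point within $\pi/4$ of east. In the box, an angle function has the form $\tau+2\pi n$, where $|\tau|<\pi/4$ and $n$ is integer-valued. The condition $\Delta_c<\pi$ becomes $n(c^+)\le n(c^-)$, and $c$ is free exactly when it is negative and $n(c^+)=n(c^-)$.

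Let $\varphi$ be an angle function on $D$ of level $\ell(D)$. We first make $n$ constant on each strand in the box. Number the strands $1,2,3$ from top to bottom, and let $n_{ab}$ be the value of $n$ on strand $a$ where it crosses strand $b$. Thus $n_{ab}\le n_{ba}$ for $a<b$. Put
\[
v_1=\min(n_{12},n_{13}),\qquad v_3=\max(n_{31},n_{32}),\qquad v_2=\min(n_{21},v_3).
\]
We have $v_1\le n_{12}\le n_{21}$ and $v_1\le n_{13}\le n_{31}\le v_3$, so
\[
v_1\le v_2\le v_3.
\]
Also $n_{23}\le n_{32}\le v_3$, so $v_2$ lies between $n_{21}$ and $n_{23}$. Hence $n$ takes the value $v_a$ somewhere on strand $a$, for each $a$. Slide the jumps on strand $a$ away from such a point and out of the box. This gives an angle function of the same level, which we again call $\varphi$, with $n=v_a$ on strand $a$.

The same values $v_a$ define an angle function $\varphi_0$ on $D_0$, with the same level and with corresponding free crossings. We claim that $\rho(\beta(\varphi))=\pm\beta(\varphi_0)$ for a suitable $\rho$.

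Suppose first that the $v_a$ are not all equal. Then the crossing between strands $1$ and $3$ is not free, and at most one of the other two crossings is free. We can perform the move while keeping that crossing fixed, by sliding strand $3$ under it or strand $1$ over it. The claim follows from Lemma \ref{lem:transport}.

Now suppose that $v_1=v_2=v_3$. Substituting any word for the $3$-braid in the box then gives a diagram with an angle function, whose free crossings in the box are the negative letters. The words for $D$ and $D_0$ represent the same braid. So they are connected by inserting or deleting pairs $\sigma_i^{\pm1}\sigma_i^{\mp1}$ and by applying the relation $\sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2$. None of these steps changes the level. Lemma \ref{lem:transport} applies with $m=0$ to each deletion, and hence to its inverse. It also applies to the relation, which involves no free crossing. This proves the claim.

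In particular $\ell(D_0)\ge\ell(D)$. By symmetry equality holds, so $\beta(\varphi_0)=\pm\beta(D_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:diagram}(1)]
It suffices to consider a single move. Moves of type (2) are covered by Proposition \ref{prop:r3}. For the other types, apply Proposition \ref{prop:delete} to an angle function of level $\ell(D)$, and then use \eqref{eq:power} on $D_0$.
\end{proof}

\subsection{Common simplifications}

The next lemma is a standard kind of confluence statement; compare \cite{Doodle}. We include the proof because circles without crossings need some care.

\begin{lemma}\label{lem:confluence}
If $D$ and $D'$ are related by Reidemeister moves of types I and II, then they simplify to a common diagram.
\end{lemma}

\begin{proof}
Because of move (3), we may erase circles without crossings and remember only how many there are. Deletions reduce the number of crossings. By Newman's lemma \cite{New}, it therefore suffices to show that the results of two different deletions can be made equal by further deletions. Each deletion removes a face, which is either a monogon or a bigon with one strand on top at both vertices. If the two faces have no vertex in common, the deletions commute. So suppose they have a common vertex $c$.

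If they occupy adjacent corners at a common vertex, they share an edge. The face across the edge of a monogon has two corners at the same crossing and cannot be deleted, so both faces are bigons. Their two unshared edges form a component with exactly two crossings. Either deletion turns this component into a circle without crossings, and the results agree.

Otherwise the faces occupy opposite corners at $c$, and there are four cases.
\begin{itemize}
\item Two monogons form a figure-eight curve, and either deletion leaves a circle.
\item Given a monogon and a bigon, deleting the monogon turns the bigon into a monogon. Deleting this as well has the same effect as deleting the bigon.
\item Two bigons with only $c$ in common lie along two strands that cross three times, with the same strand on top. Either deletion leaves the same single crossing.
\item Two bigons with both vertices in common form two circles that cross twice, and either deletion leaves two circles without crossings.\qedhere
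\end{itemize}
\end{proof}

\section{Transverse links}

\subsection{Fronts and braids}

It remains to identify $\beta(T)$ with the class of an angle function.

\begin{proposition}\label{prop:present}
If $D$ presents $T$, then there is an angle function $\varphi$ on $D$ with $\ell(\varphi)=\slk(T)$ such that some isomorphism $\rho$ takes $\beta(T)$ to $\pm\beta(\varphi)$.
\end{proposition}

\begin{proof}
If $D$ is a closed braid, take $\varphi$ from Example \ref{ex:braid} and let $F=F(\varphi)$. Then $[\s(D_F)]$ is a Lee class in quantum grading $\ell(\varphi)+|F|$, and so $\beta(\varphi)=\pm[\s(D)]=\pm\beta(T)$.

Suppose that $D$ underlies a front. We use the standard correspondence between fronts and rectangular diagrams \cite{NT}. Without changing $D$, we may arrange that the front, turned $45^\circ$ clockwise, is a diagram $R$ made of horizontal and vertical segments, no two collinear, with the vertical segment on top at every crossing. The cusps traversed downward correspond to the corners where a westward segment meets a southward one. Recall that $\slk(T)$ is $w(D)$ minus the number of these cusps.

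Define $\varphi$ on the segments of $R$ by
\[
\text{south}\mapsto-\tfrac\pi2,\qquad\text{east}\mapsto0,\qquad\text{north}\mapsto\tfrac\pi2,\qquad\text{west}\mapsto\pi.
\]
After rounding the corners, $\varphi$ extends continuously, except for one jump at each downward cusp. At the four kinds of crossing we have
\[
\begin{array}{c|cccc}
\text{over/under}&\text{south/east}&\text{north/west}&\text{south/west}&\text{north/east}\\\hline
\Delta_c&-\pi/2&-\pi/2&-3\pi/2&\pi/2
\end{array}
\]
So $\varphi$ is an angle function of level $\slk(T)$. Its set $F$ of free crossings consists of those where a northward segment passes over an eastward one.

Now replace each westward segment by an arc that leaves its initial point heading east, runs around the top of the picture, and returns from the far west. Let these arcs be nested and pass under every vertical segment they meet. After tilting the vertical segments, we have a closed braid $B$, and $B$ represents $T$ \cite{KN,NT}. Each replacement reroutes an underpass, so it is an isotopy taking place beneath the rest of the link. No crossing in $F$ lies on a westward segment. Hence the isotopy from $B$ to $D$ is stationary near $F$, and $F$ is also a set of negative crossings of $B$.

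By Lemma \ref{lem:commute},
\[
\rho(\beta(T))=\pm\rho\,\iota_F[\s(B_F)]=\pm\iota_F\,\rho_F[\s(B_F)].
\]
The class $\rho_F[\s(B_F)]$ is a Lee class of $D_F$ in quantum grading $\slk(T)+|F|$. By \eqref{eq:full} and Lemma \ref{lem:unique}, it is, up to sign, the class used to define $\beta(\varphi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:diagram}(2)]
Combine Proposition \ref{prop:present} with \eqref{eq:power}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:confluence}, we may assume that $D$ and $D'$ simplify to a common diagram $D_0$. By Theorem \ref{thm:diagram}, we have $\ell(D_0)=\slk(T)+2k$ for some $k\ge0$, and there are isomorphisms $\rho$ and $\rho'$ with
\[
\rho(\beta(T))=\pm h^k\beta(D_0),\qquad\rho'(\beta(T'))=\pm h^{k+m}\beta(D_0).
\]
So $(\rho')^{-1}\rho$ takes $h^m\beta(T)$ to $\pm\beta(T')$. The statements about $\psi$ follow by setting $h=0$.
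\end{proof}

\subsection{A vanishing criterion}

By Theorem \ref{thm:diagram}, if $D$ presents $T$ and $\psi(T)\ne0$, then $\slk(T)=\ell(D_0)$ for every simplification $D_0$ of $D$. We now extract a concrete consequence.

Consider a front in which every component has a crossing. Its \emph{edges} are the arcs between consecutive crossings. For an edge $e$, running from a crossing $e_0$ to a crossing $e_1$, let $n_e$ be the number of downward right cusps on $e$ minus the number of downward left cusps on $e$.

\begin{corollary}\label{cor:vanish}
Let $T$ be the positive push-off of a Legendrian link with such a front. Suppose that there are integers $a_c$, one for each crossing, such that
\[
\sum_e\bigl|n_e+a_{e_1}-a_{e_0}\bigr|
\]
is less than the number of downward cusps. Then $\psi(T)=0$.
\end{corollary}

\begin{proof}
Let $\varphi$ be the angle function of the front from Proposition \ref{prop:present}. It jumps by $+2\pi$ at each downward right cusp and by $-2\pi$ at each downward left cusp. Add $2\pi a_c$ to its values at both $c^+$ and $c^-$, for every $c$. This does not change any $\Delta_c$, and the new values can be joined along $e$ using $|n_e+a_{e_1}-a_{e_0}|$ jumps. We obtain an angle function of larger level. So $\ell(D)>\slk(T)$, and $\beta(T)$ is divisible by $h$.
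\end{proof}

Taking all $a_c=0$ recovers the vanishing of $\psi$ for a front with a downward zigzag, that is, for a transverse stabilization \cite{Pla}. In general, the set of crossings with $a_c\ne0$ may be of any size, and it need not be connected.

\begin{example}
Suppose that a front contains a block of $pq$ crossings, where $p$ parallel strands heading down and to the right pass over $q$ parallel strands heading up and to the right. Suppose that each of the $q$ strands enters the block along an edge with $n_e=-1$ and leaves along an edge with $n_e=1$. Take $a_c=1$ on the block and $a_c=0$ elsewhere. Compared with $\sum_e|n_e|$, the sum in Corollary \ref{cor:vanish} drops by $2q$ on the edges of the lower strands and grows by at most $2p$ on those of the upper strands. Hence $\psi(T)=0$ whenever $q>p$, whatever the rest of the front may be.
\end{example}

\begin{remark}
The minimization in Corollary \ref{cor:vanish} is the linear program dual to a minimum cost flow problem. The same is true of the computation of $\ell(D)$, where the inequalities $\Delta_c<\pi$ add constraints on differences of the unknowns. Both can therefore be carried out in polynomial time.
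\end{remark}

\begin{remark}
Here is why the method stops short of a full answer to Question \ref{q:main}. A general sequence of Reidemeister moves creates crossings and then rearranges them by moves of type III. Creating crossings can lower $\ell$, and we have no control over $\ell$ under cyclic moves of type III. If $\ell$ dips below $\slk(T)$ along the way, Theorem \ref{thm:diagram} compares $\beta(T)$ and $\beta(T')$ only after multiplying by a positive power of $h$, which loses the information in $\psi$. In case (a) of Theorem \ref{thm:main}, it is Lemma \ref{lem:confluence} that removes every such dip.
\end{remark}

\end{document}
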